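\documentclass[a4paper, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\title[Local certificates for property (T)]{Local certificates for property (T) of measured equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\Delta}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}

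\begin{document}

\begin{abstract}
We prove that an ergodic probability measure preserving equivalence relation has property (T) if and only if it is generated by a graphing of bounded degree whose Laplacian satisfies Ozawa's equation $\D^{2} - \kappa\D = \sum\xi_{i}^{*}\xi_{i}$ for some $\kappa > 0$ and some kernels $\xi_{i}$ of finite propagation. The graphing cannot be prescribed. It is obtained from an expanding one by removing the small regions where local cocycles concentrate. As a consequence, the theorems of Shalom and of Fisher and Margulis extend to this setting: every ergodic Kazhdan equivalence relation is a quotient of a finitely presented Kazhdan groupoid, and has the fixed point property on $L^{p}$ for all $p$ close to $2$.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Property (T)} for ergodic actions and measured equivalence relations goes back to R.J. Zimmer \cite{zimmer} and C.C. Moore \cite{moore}, and its theory was developed for measured groupoids by C. Anantharaman-Delaroche \cite{anantharaman}. The basic examples are the orbit relations of ergodic probability measure preserving actions of Kazhdan groups. The property is inherited by restrictions to subsets, which need not come from a free action of any group by the work of A. Furman \cite{furman}. It also makes sense for unimodular random graphs, where it was studied by \L. Grabowski, H. Jard\'on-S\'anchez and S. Mellick \cite{gjm}. There is thus no Kazhdan group at hand in general, and one has to ask which of the structure theorems for groups survive.

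One of the main facts about Kazhdan groups is that their defining property, although it quantifies over all unitary representations, can always be seen in a finite ball. Y. Shalom proved in \cite{shalom} that every discrete Kazhdan group is a quotient of a finitely presented one. D. Fisher and G. Margulis showed in \cite{fishermargulis} that the fixed point property resists small perturbations of the Hilbert space, which gives fixed points on $L^{p}$ for $p$ slightly larger than $2$ (see \cite{bfgm}). N. Ozawa then found an algebraic form of this phenomenon \cite{ozawa}: a finitely generated group has property (T) exactly when its Laplacian satisfies an equation
\begin{equation}\label{eq:ozawa}
\D^{2} - \kappa\D = \xi_{1}^{*}\xi_{1} + \dots + \xi_{m}^{*}\xi_{m}
\end{equation}
in the group algebra, with $\kappa > 0$. This equation is behind the proof of property (T) for $\mathrm{Aut}(\mathbb{F}_{5})$ in \cite{kno}. For equivalence relations, M. Pichot \cite{pichot} characterized property (T) by a spectral gap and proved that a local criterion in the style of \cite{zuk} is sufficient. As far as we know, it remained open whether some local criterion is also necessary, and whether the three theorems above hold in this generality.

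We show here that they do. The proofs for groups rest on compactness, which is lost because the energy of a local cocycle may sit on a set of arbitrarily small measure. This is a real obstruction: every Kazhdan equivalence relation has a generating graphing with a spectral gap in all representations for which Equation \eqref{eq:ozawa} has no solution of finite propagation. We therefore have to construct a good graphing. We start from a strongly expanding one, add up the local cocycles which violate the desired inequality, and erase each edge once it has carried a fixed amount of energy. If this could go on for long, the sum would be spread enough to contradict property (T).

The idea of exhausting bad configurations and discarding a small set is due to G. Kun \cite{kun}, who used it to decompose sofic approximations of Kazhdan groups into expanders. The earlier result closest to ours is that of V. Alekseev and S. Drigalla \cite{alekseev}, who modify sequences of finite graphs, and in particular such sofic approximations, so that they have geometric property (T). We work with an arbitrary equivalence relation and assume no finite approximation. The comparison of energies after one and after many steps of a random walk is taken from M. Gromov \cite{gromov} and from H. Izeki, T. Kondo and S. Nayatani \cite{ikn}. The passage to sums of squares by duality follows \cite{ozawa}.

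The paper is organized as follows. Section \ref{sec:preliminaries} gathers what we need on kernels and on property (T). In Section \ref{sec:poincare}, we prove a Poincar\'e inequality which resists the removal of edges and only requires local positivity, at the price of an additive error. Section \ref{sec:removal} contains the removal procedure, which gets rid of this error. The main theorem is deduced in Section \ref{sec:final}, together with its applications to finite presentations and to fixed points.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notations}

Throughout, $(X, \mu)$ is a standard probability space without atoms and $\RR$ is an ergodic measure preserving Borel equivalence relation on $X$ with countable classes (see \cite{feldmanmoore}). All sets and functions are Borel, and null sets are neglected. We denote by $[\RR]$ the full group of $\RR$ and by $\nu$ the measure on $\RR$ given by
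\begin{equation*}
\int h\, d\nu = \int_{X}\sum_{y}h(x, y)\, d\mu(x) = \int_{X}\sum_{x}h(x, y)\, d\mu(y).
\end{equation*}
A \emph{graphing} is a symmetric subset $\G$ of $\RR$ which is disjoint from the diagonal and has \emph{bounded degree} as a graph on $X$. It is \emph{generating} if its connected components are the classes of $\RR$.

A real symmetric function $\ell$ on the square of a finite set, vanishing on the diagonal, is \emph{of negative type} if $\sum a(y)a(z)\ell(y, z)\leqslant 0$ whenever $\sum a(y) = 0$. By Schoenberg's theorems \cite[Appendix C]{bhv}, $\ell$ is then non-negative, $\sqrt{\ell}$ satisfies the triangle inequality and $e^{-s\ell}$ is positive semidefinite for all $s > 0$. In particular, $1 - e^{-s\ell}$ is again of negative type.

\subsection{Kernels and sums of squares}

A \emph{kernel} is a bounded function $T : \RR\rightarrow \R$ with a bounded number of non-zero entries in each row and in each column. Kernels form a $*$-algebra $\R[\RR]$ for the matrix product and the transposition. Bounded functions on $X$ are seen as diagonal kernels, and for $\gamma\in [\RR]$ we let $u_{\gamma}$ be the indicator function of $\{(\gamma y, y) : y\in X\}$. Every kernel is a finite sum $\sum f_{\gamma}u_{\gamma}$ with $f_{\gamma}\in L^{\infty}(X)$. We write $\|T\|_{\infty}$ for the essential supremum of $\vert T\vert$, and we call $T$ \emph{balanced} if all its rows sum to $0$.

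Let $\G$ be a graphing. A kernel has \emph{propagation} at most $r$ if it vanishes on the pairs at $\G$-distance greater than $r$. The kernels of finite propagation form a $*$-subalgebra $\R[\G]$. For $S, T\in \R[\G]$, we write $S\preceq T$ if $T - S$ is a finite sum of squares $\xi_{i}^{*}\xi_{i}$ with $\xi_{i}\in \R[\G]$. Setting $a^{\otimes 2}(y, z) = a(y)a(z)$, we have
\begin{equation*}
\sum_{i}\xi_{i}^{*}\xi_{i} = \sum_{x}\sum_{i}a_{x, i}^{\otimes 2},\quad\text{where } a_{x, i} = \xi_{i}(x, \cdot),
\end{equation*}
and we will often describe a sum of squares by giving the vectors $a_{x, i}$. We say that it has \emph{radius} $r$ if each $a_{x, i}$ is supported in the ball $B(x, r)$. If a sum of squares $T$ is balanced, then so is each $\xi_{i}$, because $\sum_{i}\|\xi_{i}1\|_{2}^{2} = \langle 1, T1\rangle = 0$ in $L^{2}(X)$.

A \emph{weight} is a symmetric kernel $V$ with non-negative entries. Its degree is the function $d_{V}(x) = \sum_{y}V(x, y)$ and its \emph{Laplacian} is $\D_{V} = d_{V} - V$. Both
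\begin{equation}\label{eq:laplacian}
\D_{V} = \frac{1}{2}\sum_{x, y}V(x, y)(\delta_{x} - \delta_{y})^{\otimes 2}\quad\text{and}\quad 2d_{V} - \D_{V} = \frac{1}{2}\sum_{x, y}V(x, y)(\delta_{x} + \delta_{y})^{\otimes 2}
\end{equation}
are sums of squares. The Laplacian $\D_{\G}$ of a graphing is that of its indicator function. As in the case of groups \cite{ozawa}, it is an order unit.

\begin{lem}\label{lem:orderunit}
For every graphing $\G$ and every $k$, there is an integer $C$ such that $T\preceq C\|T\|_{\infty}\D_{\G}$ for all symmetric balanced kernels $T$ of propagation at most $k$. If $T$ takes finitely many values, all rational, then the kernels $\xi_{i}$ witnessing this inequality can be chosen with the same property.
\end{lem}

\begin{proof}
Let $t = \|T\|_{\infty}$ and let $V$ be the indicator function of the set of pairs of distinct points at distance at most $k$. Then
\begin{equation*}
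t\D_{V} - T = \frac{1}{2}\sum_{x, y}V(x, y)(t + T(x, y))(\delta_{x} - \delta_{y})^{\otimes 2}.
\end{equation*}
Choose in a Borel way a geodesic for each such pair. This writes $\delta_{x} - \delta_{y} = a_{1} + \dots + a_{m}$, where $m\leqslant k$ and each $a_{i}$ is the difference of the Dirac masses at the ends of an edge. We have
\begin{equation*}
m\sum_{i}a_{i}^{\otimes 2} - (\delta_{x} - \delta_{y})^{\otimes 2} = \sum_{i < j}(a_{i} - a_{j})^{\otimes 2},
\end{equation*}
and each edge lies on a bounded number of the chosen geodesics. Hence $\D_{V}\preceq C\D_{\G}$ for some integer $C$. The last assertion follows from these formulas, since a non-negative rational number is a sum of four rational squares.
\end{proof}

\subsection{Property (T)}

A \emph{representation} of $\RR$ is a Borel field $(H_{x})$ of separable Hilbert spaces together with unitaries $\pi(x, y) : H_{y}\rightarrow H_{x}$ such that $\pi(x, y)\pi(y, z) = \pi(x, z)$. A section $\eta$ is \emph{invariant} if $\eta(x) = \pi(x, y)\eta(y)$ almost everywhere.

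\begin{de}
The relation $\RR$ has \emph{property (T)} if every representation admitting sections $\eta_{n}$ of unit vectors with $\|\eta_{n}(x) - \pi(x, y)\eta_{n}(y)\|\rightarrow 0$ almost everywhere has a non-zero invariant section.
\end{de}

The definition for an ergodic discrete measured groupoid is the same, with arrows in place of pairs. Kernels act on square integrable sections by $(T\eta)(x) = \sum_{y}T(x, y)\pi(x, y)\eta(y)$. Let us call a unital $*$-representation of $\R[\RR]$ on a Hilbert space \emph{normal} if its restriction to $L^{\infty}(X)$ is normal. The cyclic subspaces of a normal representation are separable, so that they disintegrate over $X$ and are of the above form. Real Hilbert spaces are handled by complexification. We denote by $\Pi$ the orthogonal projection onto the vectors fixed by all the $u_{\gamma}$.

Property (T) will only be used through the following result. Case (1), together with the strong ergodicity of Kazhdan relations, can be found in \cite[Section 7]{cgl}. Case (2) holds for all strongly ergodic relations by \cite[Thm A]{hmv}.

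\begin{thm}\label{thm:gap}
If $\RR$ has property (T), there are a finite set $F\subset [\RR]$ and $c > 0$ such that $\sum_{\gamma\in F}\|u_{\gamma}\eta - \eta\|^{2}\geqslant c\|\eta\|^{2}$ in each of the following cases:
\begin{enumerate}
\item $\eta$ is a square integrable section of a representation with no non-zero invariant section;
\item $\eta\in L^{2}(X)$ has integral $0$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:walk}
If $\RR$ has property (T), then for every $\rho > 0$ there is a weight $P$, which is a convex combination of kernels $u_{\gamma}$, such that $\|P - \Pi\|\leqslant \rho$ in every normal representation.
\end{lem}

\begin{proof}
Consider a normal representation on $H$. If $v, w\in \Pi H$, then $f\mapsto \langle v, fw\rangle$ is an invariant normal functional on $L^{\infty}(X)$, hence equals $\langle v, w\rangle\int f\, d\mu$ by ergodicity. The subrepresentation $H_{0}$ generated by $\Pi H$ is thus $L^{2}(X)\otimes \Pi H$. Apply case (2) of Theorem \ref{thm:gap} on $H_{0}\ominus \Pi H$ and case (1) on $H_{0}^{\perp}$. It follows that the positive operator
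\begin{equation*}
\frac{1}{2} + \frac{1}{4\vert F\vert}\sum_{\gamma\in F}(u_{\gamma} + u_{\gamma}^{*})
\end{equation*}
has norm at most $1 - c/(4\vert F\vert)$ on $(\Pi H)^{\perp}$. We take for $P$ a large power of this kernel.
\end{proof}

\section{Thick parts and a Poincar\'e inequality}\label{sec:poincare}

In this section and the next one, $\RR$ has property (T). We fix the constants
\begin{equation*}
L = 20,\qquad \varepsilon = \frac{1}{40},\qquad \rho = 10^{-6},
\end{equation*}
and a weight $P$ given by Lemma \ref{lem:walk} for this value of $\rho$. Note that $d_{P} = 1$ and that $P$ takes finitely many values. Using the representation on $L^{2}(X)$, we get
\begin{equation}\label{eq:mixing}
\langle f, P^{j}h\rangle\leqslant \int f\, d\mu\int h\, d\mu + \rho\|f\|_{2}\|h\|_{2}
\end{equation}
for all $j\geqslant 1$ and all real functions $f, h\in L^{2}(X)$. For a kernel $T$ and a function $\ell$ on $\RR$, we set
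\begin{equation*}
\E(T, \ell) = \int T\ell\, d\nu
\end{equation*}
whenever this makes sense, with the convention $0\cdot\infty = 0$. We are going to remove edges from $P$, in such a way that each vertex either disappears or keeps most of its neighbours.

\begin{de}
A \emph{thick part} of $P$ is a weight $W$, obtained by multiplying $P$ pointwise by the indicator function of a symmetric subset of $\RR$, such that the set $A_{W} = \{d_{W} > 0\}$ has measure at least $1/2$ and $d_{W}\geqslant 1 - \varepsilon$ on $A_{W}$. We denote by $\G_{W}$ the graphing formed by the pairs of distinct points on which $W$ is positive.
\end{de}

Thick parts inherit a spectral gap from $P$. We need this fact along sequences. Let $\A$ be the $*$-algebra of all sequences of kernels of the form $T_{n} = \sum_{\gamma\in F}f_{\gamma, n}u_{\gamma}$, where $F\subset [\RR]$ is finite and does not depend on $n$ and the functions $f_{\gamma, n}$ are uniformly bounded. It contains $\R[\RR]$ as the constant sequences. Let us say that a sequence of symmetric functions $k_{n} : \RR\rightarrow [0, 1]$, equal to $1$ on the diagonal, is \emph{asymptotically positive} if for every finite set $F\subset [\RR]$,
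\begin{equation*}
\mu(\{x : k_{n}\text{ is positive semidefinite on } Fx\times Fx\})\longrightarrow 1.
\end{equation*}
We also fix a free ultrafilter $\omega$ on the integers.

\begin{lem}\label{lem:poincare}
Let $(W_{n})$ be thick parts of $P$ and let $(V_{n})\in \A$ be a sequence of weights such that $d_{V_{n}}\leqslant 1$ and $V_{n}$ is supported in $A_{W_{n}}\times A_{W_{n}}$. If $(k_{n})$ is asymptotically positive, then
\begin{equation*}
\lim_{\omega}\E(V_{n}, 1 - k_{n})\leqslant 3\lim_{\omega}\E(W_{n}, 1 - k_{n}).
\end{equation*}
\end{lem}

\begin{proof}
For $T = (T_{n})\in \A$, set $\varphi(T) = \lim_{\omega}\E(T_{n}, k_{n})$. Since $\RR$ preserves $\mu$,
\begin{equation*}
\varphi(T^{*}T) = \lim_{\omega}\int_{X}\sum_{y, z}T_{n}(x, y)T_{n}(x, z)k_{n}(y, z)\, d\mu(x)\geqslant 0.
\end{equation*}
The algebra $\A$ acts by bounded operators on the GNS space of $\varphi$, because it is spanned by products of unitaries $u_{\gamma}$ and diagonal elements $f = (f_{n})$, and $C - f^{2}$ is a square for $C$ large. The above formula also gives
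\begin{equation}\label{eq:normal}
\varphi(T^{*}f^{2}T)\leqslant C_{T}\lim_{\omega}\|f_{n}\|_{2}^{2}
\end{equation}
for some constant $C_{T}$. In particular, the restriction of the representation to $\R[\RR]$ is normal, so that $\|P - \Pi\|\leqslant \rho$.

Let $A_{n} = A_{W_{n}}$, let $p\in \A$ be the projection $(1_{A_{n}})$ and let $m = \lim_{\omega}\mu(A_{n})\geqslant 1/2$. We claim that $\Pi p\Pi = m\Pi$. Indeed, $\Pi p\Pi = \Pi u_{\gamma}pu_{\gamma}^{*}\Pi$ for all $\gamma$. Taking convex combinations gives $\Pi p\Pi = \Pi p_{j}\Pi$, where $p_{j}$ is the diagonal element defined by the functions $P^{j}(1_{A_{n}})$. These functions are bounded by $1$ and within $\rho^{j}$ of $\mu(A_{n})$ in $L^{2}(X)$. By \eqref{eq:normal}, $p_{j}$ converges strongly to $m$, which proves the claim.

Let $\xi$ be the cyclic vector and set
\begin{equation*}
v = m^{-1}\Pi p\xi\quad\text{and}\quad \eta = p(\xi - v).
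\end{equation*}
By the claim, $\Pi\eta = 0$. Write $V = (V_{n})$ and $W = (W_{n})$. The Laplacians $\D_{V}$ and $\D_{W}$ are unchanged by compression by $p$. They also vanish on $v$, since $\sum f_{\gamma}u_{\gamma}$ acts on $v$ as its row sum $\sum f_{\gamma}$. Thus
\begin{equation*}
\varphi(\D_{V}) = \langle\eta, \D_{V}\eta\rangle\quad\text{and}\quad\varphi(\D_{W}) = \langle\eta, \D_{W}\eta\rangle.
\end{equation*}
The identities \eqref{eq:laplacian} express sums of squares in $\A$. They give $\D_{V}\leqslant 2$ and
\begin{equation*}
\D_{W} = \D_{P} - \D_{P - W}\geqslant (1 - P) - 2(1 - d_{W}).
\end{equation*}
As $\Pi\eta = 0$ and $(1 - d_{W})p\leqslant \varepsilon p$, we obtain $\varphi(\D_{V})\leqslant 2\|\eta\|^{2}$ and $\varphi(\D_{W})\geqslant (1 - \rho - 2\varepsilon)\|\eta\|^{2}$. Hence $\varphi(\D_{V})\leqslant 3\varphi(\D_{W})$. This is the desired inequality, since $\E(\D_{U}, k_{n}) = \E(U, 1 - k_{n})$ for any weight $U$.
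\end{proof}

\begin{cor}\label{cor:connected}
If $W$ is a thick part of $P$, then $\G_{W}$ generates the restriction of $\RR$ to $A_{W}$.
\end{cor}

\begin{proof}
Let $k$ be the indicator function of the equivalence relation generated by $\G_{W}$. It is positive semidefinite and $\E(W, 1 - k) = 0$. Apply Lemma \ref{lem:poincare} to constant sequences, with $V = \frac{1}{2}1_{A_{W}}(u_{\gamma} + u_{\gamma}^{*})1_{A_{W}}$ and $\gamma$ ranging over a countable group generating $\RR$.
\end{proof}

We now introduce the functions which play the role of squared norms of local cocycles.

\begin{de}
For a thick part $W$ and an integer $r$, we denote by $\NN_{r}(W)$ the set of symmetric functions $\ell : \RR\rightarrow [0, \infty]$ which vanish on the diagonal and are finite and of negative type on almost every ball of radius $r$ of $\G_{W}$.
\end{de}

This set gets larger when $r$ or $W$ decreases. The next proposition is where the radius is chosen. It is essential that this choice does not depend on $W$.

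\begin{prop}\label{prop:radius}
There is an integer $r\geqslant L$ such that for every thick part $W$, every $\psi\in \NN_{r}(W)$ and every $1\leqslant j\leqslant L$,
\begin{equation*}
\E\left(1_{A_{W}}P^{j}1_{A_{W}}, \min(\psi, 2L^{2})\right)\leqslant 3\E(W, \psi) + \rho.
\end{equation*}
\end{prop}

\begin{proof}
Assume the contrary and choose for each $n$ a counterexample $(W_{n}, \psi_{n}, j_{n})$ with $r = 2^{n}$. The weights $V_{n} = 1_{A_{W_{n}}}P^{j_{n}}1_{A_{W_{n}}}$ satisfy the hypotheses of Lemma \ref{lem:poincare}. Let $d_{n}$ be the graph distance of $\G_{W_{n}}$ and let $\nu'$ be a probability measure equivalent to $\nu$. The sets $\{m < d_{n}\leqslant 2m\}$ for $m = 1, 2, 4, \dots, 2^{n-1}$ are disjoint, so one of them, say for $m = m_{n}$, has $\nu'$-measure at most $1/n$. Fix $s > 0$ and set
\begin{equation*}
k_{n} = e^{-s\psi_{n}}1_{\{d_{n}\leqslant m_{n}\}}.
\end{equation*}

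Let $F\subset [\RR]$ be finite. For $x$ outside a set whose measure tends to $0$, no two points of $Fx$ are at a distance in $(m_{n}, 2m_{n}]$. The condition $d_{n}\leqslant m_{n}$ then defines an equivalence relation on $Fx$. Each of its classes lies in a ball of radius $2^{n}$, on which $e^{-s\psi_{n}}$ is positive semidefinite. Thus $(k_{n})$ is asymptotically positive.

We have $1 - k_{n}\leqslant s\psi_{n}$ on the support of $W_{n}$. Writing $C = 2L^{2}$, we also have $1 - k_{n}\geqslant C^{-1}(1 - e^{-sC})\min(\psi_{n}, C)$ everywhere, by concavity. Lemma \ref{lem:poincare} gives
\begin{equation*}
\frac{1 - e^{-sC}}{sC}\lim_{\omega}\E(V_{n}, \min(\psi_{n}, C))\leqslant 3\lim_{\omega}\E(W_{n}, \psi_{n}).
\end{equation*}
Letting $s$ go to $0$ contradicts the inequalities $3\E(W_{n}, \psi_{n}) + \rho < \E(V_{n}, \min(\psi_{n}, C))\leqslant C$.
\end{proof}

\section{The removal procedure}\label{sec:removal}

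From now on, $r$ is the integer given by Proposition \ref{prop:radius}. That proposition says nothing about a function whose support has very small measure, and such a function may well grow linearly along the random walk. Our goal is to find a thick part on which this cannot happen. To a thick part $W$ we associate the symmetric Markov kernel
\begin{equation*}
Q_{W} = 1 - \D_{W} = (1 - d_{W}) + W.
\end{equation*}
We also allow a small set of edges to be forbidden in advance, which will be useful for cocycles that are not integrable.

\begin{prop}\label{prop:removal}
Let $Z\subset \RR$ be a symmetric set with $\E(P, 1_{Z})\leqslant \rho$. There is a thick part $W$ vanishing on $Z$ such that for all $\ell\in \NN_{r}(W)$,
\begin{equation}\label{eq:steps}
\E(Q_{W}^{L}, \ell)\leqslant 18\,\E(W, \ell).
\end{equation}
\end{prop}

The point of this estimate is that $18 < L$.

\begin{proof}
It is enough to obtain \eqref{eq:steps} for bounded functions, since the functions $(1 - e^{-s\ell})/s$ belong to $\NN_{r}(W)$ and increase to $\ell$ as $s$ decreases to $0$. Assume, for a contradiction, that for every thick part $W$ vanishing on $Z$, some bounded $\ell\in \NN_{r}(W)$ violates \eqref{eq:steps}. Such a function has $\E(W, \ell) > 0$. Otherwise it would vanish on the edges, hence on all pairs at distance at most $L$ by the triangle inequality.

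\medskip
\emph{Step 1: the construction.} By induction on countable ordinals, we build increasing sets $D_{\alpha}\subset X$ of removed vertices and symmetric functions $0\leqslant \ell_{\alpha}\leqslant \rho$ on $\RR$. We start with $D_{0} = \emptyset$ and take unions at limit ordinals. Given $D_{\alpha}$ and $(\ell_{\beta})_{\beta < \alpha}$, set $\psi_{\alpha} = \sum_{\beta < \alpha}\ell_{\beta}$ and
\begin{equation*}
W_{\alpha}(x, y) = \left\{\begin{array}{ll}
P(x, y) & \text{if } x, y\notin D_{\alpha},\ (x, y)\notin Z\text{ and }\psi_{\alpha}(x, y) < 1, \\
0 & \text{otherwise.}
\end{array}\right.
\end{equation*}
These weights decrease with $\alpha$. The energy carried by an edge before its removal, and the total of these energies, are
\begin{equation*}
w_{\alpha} = \sum_{\beta < \alpha}\ell_{\beta}1_{\{W_{\beta} > 0\}}\quad\text{and}\quad E_{\alpha} = \E(P, w_{\alpha}) = \sum_{\beta < \alpha}\E(W_{\beta}, \ell_{\beta}).
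\end{equation*}
Let $N_{\alpha} = \{x\notin D_{\alpha} : d_{W_{\alpha}}(x) < 1 - \varepsilon\}$. We proceed as follows.
\begin{enumerate}[(a)]
\item If $\mu(N_{\alpha}) > 0$, we set $D_{\alpha + 1} = D_{\alpha}\cup N_{\alpha}$ and $\ell_{\alpha} = 0$.
\item If $\mu(N_{\alpha}) = 0$ and $E_{\alpha} < \rho$, we set $D_{\alpha + 1} = D_{\alpha}$. We choose a bounded $\ell_{\alpha}\in \NN_{r}(W_{\alpha})$ violating \eqref{eq:steps} for $W_{\alpha}$ and rescale it so that $\ell_{\alpha}\leqslant \rho$.
\item If $\mu(N_{\alpha}) = 0$ and $E_{\alpha}\geqslant \rho$, we stop.
\end{enumerate}
Step 2 shows that $\mu(D_{\alpha}) < 1/2$ at every stage reached, so that $W_{\alpha}$ is indeed thick in cases (b) and (c).

A non-zero function is only added when $E_{\alpha} < \rho$, so we always have $E_{\alpha}\leqslant 2\rho$. Similarly, an edge only receives a contribution while $\psi_{\alpha} < 1$ on it, so $w_{\alpha}\leqslant 1 + \rho\leqslant 2$. Each stage of type (a) or (b) strictly increases $\mu(D_{\alpha}) + E_{\alpha}$. The construction therefore stops at a countable ordinal.

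\medskip
\emph{Step 2: few vertices are removed.} We claim that at every stage,
\begin{equation}\label{eq:removed}
\mu(D_{\alpha})\leqslant \frac{2}{\varepsilon}(E_{\alpha} + \rho).
\end{equation}
Call a set $B$ \emph{initial} if $B = D_{\beta}$ for some $\beta\leqslant \alpha$, or if $D_{\beta}\subset B\subset D_{\beta + 1}$ for some $\beta < \alpha$. A point $x$ of an initial set $B$ belongs to some $N_{\beta}$ with $\beta < \alpha$ and $D_{\beta}\subset B$. Consider a point $y$ with $P(x, y) > 0$ and $W_{\beta}(x, y) = 0$. If $y\notin B$ and $(x, y)\notin Z$, then $\psi_{\beta}(x, y)\geqslant 1$. In that case the edge was present at all stages before the first one at which the sum reached $1$, so that $w_{\alpha}(x, y)\geqslant 1$. Consequently,
\begin{equation*}
\varepsilon\leqslant \sum_{y}P(x, y)\left(1_{B}(y) + 1_{Z}(x, y) + w_{\alpha}(x, y)\right).
\end{equation*}
Integrating over $B$ and using \eqref{eq:mixing}, we get
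\begin{equation*}
\varepsilon\mu(B)\leqslant (\mu(B) + \rho)\mu(B) + \rho + E_{\alpha}.
\end{equation*}
If $\mu(B)\leqslant \varepsilon/4$, it follows that $\mu(B)\leqslant 2(E_{\alpha} + \rho)/\varepsilon\leqslant 6\rho/\varepsilon < \varepsilon/4$. Thus no initial set has measure exactly $\varepsilon/4$. Since $\mu$ has no atoms and we take unions at limit ordinals, the measures of initial sets fill the interval $[0, \mu(D_{\alpha})]$. Hence $\mu(D_{\alpha}) < \varepsilon/4$, and taking $B = D_{\alpha}$ gives \eqref{eq:removed}.

\medskip
\emph{Step 3: the energy along paths.} We drop the index for the objects at the final stage. Then $W$ is thick, $A_{W} = X\setminus D$ and
\begin{equation*}
\rho\leqslant E\leqslant 2\rho,\qquad \mu(D)\leqslant \frac{4E}{\varepsilon}.
\end{equation*}
Every $\ell_{\beta}$ belongs to $\NN_{r}(W)$, because $W\leqslant W_{\beta}$. On the edges of $W$ we have $\psi = w < 1$. By the triangle inequality, $\psi$ is thus finite on the balls of radius $r$. This shows that $\psi\in \NN_{r}(W)$ and $\E(W, \psi)\leqslant E$.

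Fix $1\leqslant j\leqslant L$. Let $(x_{0}, \dots, x_{j})$ be the Markov chain with transition kernel $P$ and initial law $\mu$, and write $e_{i} = (x_{i-1}, x_{i})$. Consider the random variable
\begin{equation*}
g = \sum_{\beta}\ell_{\beta}(x_{0}, x_{j})\prod_{i=1}^{j}1_{\{W_{\beta} > 0\}}(e_{i}),
\end{equation*}
whose expectation is $\sum_{\beta}\E(W_{\beta}^{j}, \ell_{\beta})$. When the term of index $\beta$ is non-zero, the whole path lies in a ball of radius $r$ of $\G_{W_{\beta}}$, on which $\sqrt{\ell_{\beta}}$ satisfies the triangle inequality. Minkowski's inequality then gives $\sqrt{g}\leqslant \sum_{i}\sqrt{w(e_{i})}$. We deduce two bounds:
\begin{equation}\label{eq:twobounds}
g\leqslant \min(\psi(x_{0}, x_{j}), 2L^{2})\quad\text{and}\quad g\leqslant 2w(e_{1}) + 2L\sum_{i=2}^{j}w(e_{i}).
\end{equation}

By the first bound and Proposition \ref{prop:radius}, the paths with both ends outside $D$ contribute at most $3E + \rho\leqslant 4E$ to the expectation of $g$.

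For the paths starting in $D$, set $h(x) = \sum_{y}P(x, y)w(x, y)$. Then $0\leqslant h\leqslant 2$ and $\int h\, d\mu = E$, so $\|h\|_{2}^{2}\leqslant 2E$. For $i\geqslant 2$, Inequality \eqref{eq:mixing} yields
\begin{eqnarray*}
\Ex[1_{D}(x_{0})w(e_{i})] & = & \langle 1_{D}, P^{i-1}h\rangle \\
& \leqslant & \mu(D)E + \rho\sqrt{2\mu(D)E} \\
& \leqslant & \left(\frac{8}{\varepsilon} + \sqrt{\frac{8}{\varepsilon}}\right)\rho E\ \leqslant\ 338\rho E.
\end{eqnarray*}
By the second bound in \eqref{eq:twobounds}, these paths contribute at most $2E + 2L^{2}\cdot 338\rho E\leqslant 3E$. The chain is reversible and $g$ is unchanged when the path is reversed, so the same holds for the paths ending in $D$. Altogether,
\begin{equation}\label{eq:paths}
\sum_{\beta}\E(W_{\beta}^{j}, \ell_{\beta})\leqslant 10E.
\end{equation}

\medskip
\emph{Step 4: the contradiction.} At a stage $\beta$ of type (b), the kernel $Q_{W_{\beta}}$ is the identity outside $A_{W_{\beta}}$ and is bounded entrywise by $\varepsilon\cdot 1 + W_{\beta}$ on $A_{W_{\beta}}$. Since $\ell_{\beta}$ vanishes on the diagonal and violates \eqref{eq:steps},
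\begin{equation*}
18\,\E(W_{\beta}, \ell_{\beta})\leqslant \E(Q_{W_{\beta}}^{L}, \ell_{\beta})\leqslant \sum_{j=1}^{L}\binom{L}{j}\varepsilon^{L-j}\E(W_{\beta}^{j}, \ell_{\beta}).
\end{equation*}
Summing over these stages and using \eqref{eq:paths}, we find $18E\leqslant 10(1 + \varepsilon)^{L}E\leqslant 10\sqrt{e}\, E < 17E$, which is absurd.
\end{proof}

\section{Sums of squares and their consequences}\label{sec:final}

We first turn Proposition \ref{prop:removal} into an algebraic identity.

\begin{prop}\label{prop:squares}
Assume that $\RR$ has property (T) and let $W$ be given by Proposition \ref{prop:removal}. Then $95\D_{W}^{2} - \D_{W}$ is a sum of squares of radius $r$ in $\R[\G_{W}]$.
\end{prop}

\begin{proof}
We write $\D = \D_{W}$ and $Q = Q_{W}$, and we measure distances in $\G_{W}$. Let $N$ bound the cardinality of the balls of radius $r$, and enumerate each of these balls in a Borel way. Let $\mathcal{C}\subset L^{\infty}(X, M_{N}(\R))$ be the weak-$*$ closed cone of fields $(T_{x})$ such that $T_{x}$ is a positive semidefinite matrix indexed by $B(x, r)$ whose rows sum to $0$. Set $\sigma(T) = \sum_{x}T_{x}$. Using the rows of $T_{x}^{1/2}$, we see that $\sigma(T)$ is a sum of squares of radius $r$.

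Let $\Omega$ be the set of pairs of distinct points at distance at most $2r$. Restriction to $\Omega$ identifies the symmetric balanced kernels of propagation at most $2r$ with the symmetric functions in $L^{\infty}(\Omega, \nu)$. For a symmetric function $\ell\in L^{1}(\Omega, \nu)$, extended by $0$ to $\RR$, we have
\begin{equation}\label{eq:duality}
\E(\sigma(T), \ell) = \int_{X}\sum_{y, z}T_{x}(y, z)\ell(y, z)\, d\mu(x),
\end{equation}
so that $\sigma$ is weak-$*$ continuous. By positivity, the entries of the matrices $T_{x}$ are bounded by the supremum of the diagonal of $\sigma(T)$. The intersection of $\sigma(\mathcal{C})$ with any closed ball is therefore weak-$*$ compact, and $\sigma(\mathcal{C})$ is weak-$*$ closed by the Krein--\v{S}mulian theorem.

Suppose that \eqref{eq:duality} is non-positive for all $T\in \mathcal{C}$. Testing against the fields $1_{Y}(x)a^{\otimes 2}$, where $a$ is a rational vector with sum $0$ and the balls centred in $Y$ have the appropriate size, shows that $\ell$ is of negative type on almost every ball of radius $r$. Each pair of $\Omega$ lies in such a ball, so $\ell\geqslant 0$ and $\ell\in \NN_{r}(W)$. By \eqref{eq:steps},
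\begin{equation*}
\E(18\D - (1 - Q^{L}), \ell) = \E(Q^{L}, \ell) - 18\,\E(W, \ell)\leqslant 0.
\end{equation*}
The Hahn--Banach theorem now implies that $18\D - (1 - Q^{L})\in \sigma(\mathcal{C})$.

On the other hand, since $\D = 1 - Q$, we have
\begin{equation*}
L\D - (1 - Q^{L}) = \sum_{j=0}^{L-2}(L - 1 - j)\D Q^{j}\D\preceq \binom{L}{2}\D^{2}.
\end{equation*}
Indeed, $1 - Q^{j}$ is the Laplacian of $Q^{j}$, so that $\D(1 - Q^{j})\D$ is a sum of squares of radius $j + 1\leqslant r$. As $L = 20$, adding the two inequalities gives $2\D\preceq 190\D^{2}$.
\end{proof}

To reach our main result, it remains to cover the whole space, to remove the weights and to make the coefficients integral.

\begin{thm}\label{thm:main}
Let $\RR$ be an ergodic measure preserving countable equivalence relation on a standard probability space without atoms. The following are equivalent.
\begin{enumerate}
\item The relation $\RR$ has property (T).
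\item There are a generating graphing $\G$ of bounded degree, positive integers $a$ and $b$, and integer-valued kernels $\xi_{1}, \dots, \xi_{m}$ of finite propagation with respect to $\G$ such that
\begin{equation}\label{eq:certificate}
a\D_{\G}^{2} - b\D_{\G} = \sum_{i=1}^{m}\xi_{i}^{*}\xi_{i}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Assume (2). In any representation, the spectrum of $\D_{\G}$ on square integrable sections is contained in $\{0\}\cup [b/a, \infty)$. Almost invariant unit sections satisfy $\langle\eta_{n}, \D_{\G}\eta_{n}\rangle\rightarrow 0$, so their existence forces $\D_{\G}$ to vanish on a non-zero section. Such a section is invariant along the edges of $\G$, hence invariant.

Assume now (1), and let $W$ be given by Proposition \ref{prop:removal} with $Z = \emptyset$. Write $A = A_{W}$. Since $\mu(A)\geqslant 1/2$ and $\RR$ is ergodic, there is an injection $\theta : X\setminus A\rightarrow A$ whose graph is contained in $\RR$. Let $\G$ be obtained from $\G_{W}$ by adding the edges $\{x, \theta x\}$. It is generating by Corollary \ref{cor:connected}. All the inequalities below take place in $\R[\G]$.

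Let $n$ be the kernel whose row is $\delta_{x} - \delta_{\theta x}$ at $x\notin A$ and $0$ elsewhere, and let $v$ be the indicator function of $\{(\theta x, x) : x\notin A\}$. The kernel $\D' = \D_{W} + n^{*}n$ is the Laplacian of a weight with degree at most $2$, whose values on the edges of $\G$ are at most $1$ and bounded away from $0$. Setting $q = 1_{A}\D'$, we have $1_{X\setminus A}\D' = n$ and $\D_{W} = q + vn$. Thus
\begin{equation*}
\D_{W}^{2}\preceq 2q^{*}q + 2n^{*}n = 2\D'^{2}\quad\text{and}\quad n^{*}n\preceq \D'^{2}.
\end{equation*}
Together with Proposition \ref{prop:squares}, this gives $\D'\preceq 191\D'^{2}$.

Set $\D = \D_{\G}$, so that $\D'\preceq \D\preceq C\D'$ for some constant $C$. Let $M = 1 - \D'/4$. Since $\D'\preceq 4$ by \eqref{eq:laplacian},
\begin{equation*}
M\D'M = \D' - \frac{1}{2}\D'^{2} + \frac{1}{16}\D'^{3}\preceq \D' - \frac{1}{4}\D'^{2}\preceq \left(1 - \frac{1}{764}\right)\D'.
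\end{equation*}
Iterating, we find $k$ such that $M^{k}\D M^{k}\preceq \D/4$. The kernel $S = 1 - M^{k}$ is symmetric and balanced, so $S^{2}\preceq C'\D$ for some $C' > 0$ by Lemma \ref{lem:orderunit}. Expanding $(1 - 2M^{k})\D(1 - 2M^{k})\succeq 0$ and $(2C'\D - S)^{2}\succeq 0$, we get
\begin{eqnarray*}
2\D & = & (\D M^{k} + M^{k}\D) + (\D S + S\D) \\
& \preceq & \left(\frac{1}{2}\D + 2M^{k}\D M^{k}\right) + \left(2C'\D^{2} + \frac{1}{2C'}S^{2}\right) \\
& \preceq & \frac{3}{2}\D + 2C'\D^{2}.
\end{eqnarray*}
Hence $\D^{2} - \kappa\D = \sum\zeta_{i}^{*}\zeta_{i}$ for some rational $\kappa > 0$ and some balanced kernels $\zeta_{i}\in \R[\G]$.

Finally, round the off-diagonal entries of $\zeta_{i}$ to the nearest multiple of $1/K$, for a large integer $K$, and adjust the diagonal to obtain a balanced kernel $\zeta_{i}'$. The kernel
\begin{equation*}
T = \sum_{i}\zeta_{i}'^{*}\zeta_{i}' - (\D^{2} - \kappa\D)
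\end{equation*}
is symmetric and balanced, and it takes finitely many values, all rational. Its propagation is bounded independently of $K$, while $\|T\|_{\infty}\rightarrow 0$ as $K\rightarrow \infty$. By Lemma \ref{lem:orderunit}, for $K$ large, $\frac{\kappa}{2}\D - T$ is a sum of squares of kernels with finitely many values, all rational. So is
\begin{equation*}
\D^{2} - \frac{\kappa}{2}\D = \sum_{i}\zeta_{i}'^{*}\zeta_{i}' + \left(\frac{\kappa}{2}\D - T\right),
\end{equation*}
and it only remains to clear denominators.
\end{proof}

\begin{rem}
Being bounded and integer-valued, the kernels $\xi_{i}$ amount to a labelling of nearby pairs of vertices by a finite alphabet. Equation \eqref{eq:certificate} is checked by inspecting finitely many types of labelled balls. Any other ergodic equivalence relation generated by a labelled graphing with only these types of balls has property (T) as well.
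\end{rem}

Let us now turn to finite presentations. For a generating graphing $\G$ and an integer $k\geqslant 2$, we denote by $\RR_{k}(\G)$ the groupoid of edge paths in $\G$ modulo the closed paths of length at most $k$. It is an ergodic measure preserving discrete groupoid on $X$, and taking endpoints maps it onto $\RR$. It is \emph{finitely presented} in the following sense: a finite Borel colouring of the edges provides finitely many generators, and the relations are finitely many words in them, each imposed on a Borel subset of $X$.

\begin{thm}\label{thm:shalom}
If $\G$ is as in Theorem \ref{thm:main}, then $\RR_{k}(\G)$ has property (T) for all large $k$. In particular, every ergodic probability measure preserving equivalence relation with property (T) is a quotient of a finitely presented groupoid with property (T).
\end{thm}

\begin{proof}
Let $s\geqslant 1$ bound the propagation of the $\xi_{i}$ and let $k\geqslant 4s$. If $x$ and $y$ are at distance at most $2s$, all the paths of length at most $2s$ from $y$ to $x$ define the same arrow $[x, y]$ of $\RR_{k}(\G)$. Given a representation $\pi$ of this groupoid, a kernel $T$ of propagation at most $2s$ thus acts on square integrable sections by
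\begin{equation*}
(\pi(T)\eta)(x) = \sum_{y}T(x, y)\pi([x, y])\eta(y).
\end{equation*}
This map is linear and preserves adjoints, and $\pi(ST) = \pi(S)\pi(T)$ when $S$ and $T$ have propagation at most $s$. Equation \eqref{eq:certificate} therefore holds for the corresponding operators. We conclude as in the first paragraph of the proof of Theorem \ref{thm:main}, since the edges of $\G$ generate the groupoid.
\end{proof}

Our second application concerns affine actions. An \emph{affine isometric action} of $\RR$ on a separable real Banach space $B$ is a Borel family of surjective affine isometries $\alpha(x, y)$ of $B$ with $\alpha(x, y)\alpha(y, z) = \alpha(x, z)$. A \emph{fixed point} is a Borel map $f : X\rightarrow B$ such that $f(x) = \alpha(x, y)f(y)$ almost everywhere. No integrability is assumed.

\begin{thm}\label{thm:fixedpoint}
Assume that $\RR$ has property (T). There are an integer $N$ and $\tau > 0$ with the following property. If every subspace of dimension at most $N$ of a separable Banach space $B$ carries a Euclidean norm satisfying $\|v\|^{2}\leqslant \vert v\vert^{2}\leqslant (1 + \tau)\|v\|^{2}$, then every affine isometric action of $\RR$ on $B$ has a fixed point. This applies in particular to $B = L^{p}([0, 1])$ for all $p$ in a neighbourhood of $2$.
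\end{thm}

\begin{proof}
Let $N$ bound the cardinality of the balls of radius $r$ of $\G_{P}$. The constants $C_{1}$ and $C_{2}$ below depend only on $P$ and $r$. Given an action $\alpha$ and a map $f : X\rightarrow B$, set
\begin{equation*}
f_{x}(y) = \alpha(x, y)f(y)\quad\text{and}\quad \ell_{f}(y, z) = \|f_{x}(y) - f_{x}(z)\|^{2}.
\end{equation*}
The function $\ell_{f}$ does not depend on the choice of $x$ in the class of $y$ and $z$. For $t$ large enough, the set $Z = \{\ell_{0} > t\}$ attached to the zero map satisfies $\E(P, 1_{Z})\leqslant \rho$. Let $W$ be given by Proposition \ref{prop:removal} for this set. Write $\D = \D_{W}$ and $M = 1 - \D/2$, and define the energy of $f$ by
\begin{equation*}
e(f) = \frac{1}{2}\E(W, \ell_{f}) = -\frac{1}{2}\E(\D, \ell_{f}).
\end{equation*}
The zero map has finite energy.

Let $f$ have finite energy and let $m(x)$ be the maximum of $\ell_{f}$ on pairs of points of the ball $B(x, r)$ of $\G_{W}$. The non-zero values of $W$ are values of $P$, so the triangle inequality gives $\int m\, d\mu\leqslant C_{1}e(f)$. Let $a$ be a vector with sum $0$ supported in $B(x, r)$. For a Euclidean norm on the span of the points $f_{x}(y)$, we have
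\begin{equation*}
\Big\vert\sum_{y}a(y)f_{x}(y)\Big\vert^{2} = -\frac{1}{2}\sum_{y, z}a(y)a(z)\vert f_{x}(y) - f_{x}(z)\vert^{2}.
\end{equation*}
Comparing with the norm of $B$, we obtain
\begin{equation*}
\Big\|\sum_{y}a(y)f_{x}(y)\Big\|^{2}\leqslant -\frac{1}{2}\sum_{y, z}a(y)a(z)\ell_{f}(y, z) + \tau N\|a\|_{2}^{2}\, m(x).
\end{equation*}
If $S = \sum_{x, i}a_{x, i}^{\otimes 2}$ is a balanced sum of squares of radius $r$, then $\sum_{i}\|a_{x, i}\|_{2}^{2}\leqslant N\|S\|_{\infty}$ for almost every $x$. Summing and integrating thus yields
\begin{equation}\label{eq:almosthilbert}
\int_{X}\sum_{i}\Big\|\sum_{y}a_{x, i}(y)f_{x}(y)\Big\|^{2}d\mu(x)\leqslant -\frac{1}{2}\E(S, \ell_{f}) + C_{2}\tau\|S\|_{\infty}e(f).
\end{equation}

We apply this to two kernels, both with entries bounded by $2$ in absolute value. The first one is $M\D M$, written with the vectors $\sqrt{W(x, y)/2}\,(M(x, \cdot) - M(y, \cdot))$. As the action is affine, the left-hand side of \eqref{eq:almosthilbert} is then the energy of the map $f'(x) = \sum_{y}M(x, y)f_{x}(y)$. The second one is
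\begin{equation*}
\frac{189}{190}\D - M\D M = \frac{1}{190}(95\D^{2} - \D) + \frac{1}{4}\D(2 - \D)\D,
\end{equation*}
which is a sum of squares of radius $r$ by Proposition \ref{prop:squares} and \eqref{eq:laplacian}. For this one we only use that the left-hand side is non-negative. Adding the two inequalities gives
\begin{equation*}
e(f')\leqslant \left(\frac{189}{190} + 4C_{2}\tau\right)e(f).
\end{equation*}
We choose $\tau$ so that this factor is less than $1$. By convexity, we also have $\int\|f' - f\|^{2}d\mu\leqslant e(f)$. Starting from the zero map, the iterates of $f\mapsto f'$ therefore converge in $L^{2}(X, B)$ to a map of energy $0$. By Corollary \ref{cor:connected}, it is a fixed point for the restriction of $\RR$ to $A_{W}$. Almost every class meets $A_{W}$, so the formula $f(x) = \alpha(x, y)f(y)$ with $y\in A_{W}$ extends it to a fixed point on $X$.

The last assertion follows from D.R. Lewis' theorem \cite{lewis}: a subspace of $L^{p}$ of dimension at most $N$ is within Banach--Mazur distance $N^{\vert 1/2 - 1/p\vert}$ of a Euclidean space.
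\end{proof}

For a Kazhdan group, Equation \eqref{eq:ozawa} has a solution for every finite generating set. This is never the case for an equivalence relation, even among graphings with a spectral gap. Some removal is therefore unavoidable.

\begin{prop}\label{prop:example}
If $\RR$ has property (T), it has a generating graphing $\G$ such that $\D_{\G}$ has a uniform spectral gap in all the representations of $\RR$, but no groupoid $\RR_{k}(\G)$ has property (T). In particular, Equation \eqref{eq:ozawa} has no solution in $\R[\G]$.
\end{prop}

\begin{proof}
Let $\G_{0}$ be given by Theorem \ref{thm:main}, and measure distances in $\G_{0}$. Choose inductively sets $Y_{n}$ of positive measure, for $n\geqslant 1$, whose points are at mutual distance greater than $n$ and whose $n$-neighbourhood has measure at most $2^{-n}\mu(Y_{j})$ for all $j < n$. Let $B_{j}$ be what remains of $Y_{j}$ after removing the $n$-neighbourhood of $Y_{n}$ for all $n > j$. Then $\mu(B_{j}) > 0$, and a point of $B_{j}$ is at distance greater than $j$ from every other point of $\bigcup_{n}B_{n}$. By ergodicity, each $B_{j}$ has a perfect matching contained in $\RR$. Let $\G$ be the union of $\G_{0}$ and of these matchings. In any representation, $\D_{\G}\geqslant \D_{\G_{0}}$ and these two operators vanish on the same sections, so the spectral gap is preserved.

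The edges of the matching of $B_{k}$ lie on no simple cycle of length at most $k$. Orienting them and counting crossings with signs thus defines a morphism $c : \RR_{k}(\G)\rightarrow \Z$. As $\G_{0}$ is generating, $c$ takes the value $1$ on some closed path based at almost every point. The direct sum of the characters $e^{ic/n}$, for $n\geqslant 1$, then has almost invariant unit sections but no non-zero invariant section. The last assertion follows from the proof of Theorem \ref{thm:shalom}, which does not use that the coefficients are integers.
\end{proof}

We close with a question which our method does not settle. Does every II$_{1}$ factor with property (T) have a finite generating family whose Laplacian satisfies Equation \eqref{eq:ozawa} in the algebraic tensor product of the $*$-algebra it generates with its opposite? Removing vertices is harmless in Section \ref{sec:removal}, because it does not change the values of a cocycle on the remaining edges. In a factor one would have to cut by a projection, and a derivation has no reason to vanish on it.

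\end{document}
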